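\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\cc}{c_{\downarrow0\uparrow}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The Horn Conjecture for Compact Operators]
{A Short Proof of the Horn Conjecture for Sums of Compact Selfadjoint
Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bercovici, Li and Timotin characterized the eigenvalues of compact
selfadjoint operators satisfying $A=B^{(1)}+\cdots+B^{(m)}$. More
generally, they showed when these eigenvalues can be placed in
prescribed intervals. We deduce both results from the classical Horn
theorem for matrices. Adding a small arithmetic progression to each list
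of eigenvalues absorbs the errors caused by truncation, and this alone
gives the characterization. Taking the progression as small as possible
gives the result on intervals. The argument uses no induction on the
dimension and no composition rules for Horn tuples.
\end{abstract}

\maketitle

\section{Introduction}

Let $A,B,C$ be Hermitian $N\times N$ matrices with $A=B+C$, and let
$\alpha,\beta,\gamma$ list their eigenvalues in decreasing order. Horn
\cite{horn} defined recursively a set $T_r^N$ of triples $(I,J,K)$ of
$r$-element subsets of $\{1,\dots,N\}$. He conjectured that the only
restrictions on $\alpha,\beta,\gamma$ are the equality of traces and the
inequalities
\begin{equation}\label{eq:horn}
\sum_{i\in I}\alpha_i\le\sum_{j\in J}\beta_j+\sum_{k\in K}\gamma_k,
\qquad (I,J,K)\in T_r^N.
\end{equation}
This was established through the work of Klyachko \cite{kly} and of
Knutson and Tao \cite{KT}; see Fulton's survey \cite{Ful-BAMS}.

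For compact operators there may be no traces to compare. Friedland
\cite{fried} and Fulton \cite{Ful-LAA} showed that, for positive compact
operators, the inequalities \eqref{eq:horn} describe the relation
$A\le B+C$. Bercovici, Li and Smotzer \cite{BLS} described the relation
$A=B+C$ by a continuous Littlewood--Richardson rule. A description by
inequalities was found by Bercovici, Li and Timotin \cite{BLT}. Here is
its simplest case. We write $I_p^c$ for the set of the first $p$ positive
integers outside $I$, and we allow $r=0$.

\begin{thm}[\cite{BLT}]\label{thm:intro}
Three sequences $\alpha,\beta,\gamma$ decreasing to zero are the
eigenvalue sequences of positive compact operators $B+C,B,C$ if and only
if, for all $r\le N$, all $(I,J,K)\in T_r^N$ and all $p,q\ge1$, we have
\eqref{eq:horn} and
\[
\sum_{i\in I_{p+q}^c}\alpha_i\ge
\sum_{j\in J_p^c}\beta_j+\sum_{k\in K_q^c}\gamma_k .
\]
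\end{thm}

The main results of \cite{BLT} allow any number of summands and
eigenvalues of both signs. They are an interpolation theorem, which
places each eigenvalue between two given numbers, and the resulting form
of Horn's conjecture. We prove both in full, as Theorems \ref{thm:main}
and \ref{thm:horn}.

The only earlier proof we know is that of \cite{BLT}. Its core is an
induction on the dimension, in the manner of Fulton \cite{Ful-LAA} and
Buch \cite{buch}. The data are moved until a Horn inequality becomes an
equality, split into two smaller problems, and reassembled. To show that
the smaller problems inherit the hypotheses, one needs two composition
rules for Horn tuples, which are proved with Schubert varieties in
\cite[Section 1]{Ful-LAA}. One also needs the inequalities for a larger
class of tuples, and Fulton's theorem on the relation $A\le B+C$.

We use none of these. With the problem written as $X_0+\cdots+X_m=0$, add
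$t$ times the progression
\[
\rho=\Bigl(\frac{N-1}2,\frac{N-3}2,\dots,\frac{1-N}2\Bigr)
\]
to each list of eigenvalues. Every Horn inequality of size $r$ then gains
exactly $t(m-1)r(N-r)/2$. This repairs errors of size $\varepsilon$ in
the eigenvalues at a cost of $6\varepsilon$, whatever the value of $N$,
and Horn's conjecture for compact operators follows with no interpolation
at all. For the interpolation theorem we minimize $t$. If the minimum
were positive, the eigenvalues would be simple, and elementary
perturbations would show that it can be lowered.

Several ingredients are not new. Fulton \cite[Lemma 1]{Ful-Bour} observed
that $\rho$ satisfies the Horn inequalities strictly, and Buch
\cite[Section 3]{buch} used this to prove that certain inequalities are
independent. The common reducing subspace at the start of the proof of
Lemma \ref{lem:tight} goes back to Horn \cite{horn}; see also
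\cite[Theorem 5]{Ful-BAMS}. Part (1) of that lemma is an elementary piece
of the known structure of the regular faces of the Horn cone
\cite{KTW,res}. The necessity argument, the form of the truncations and
the passage to the limit are adapted from \cite{BLT}, and the last of
these from \cite{BLS}; we include their proofs. What is new is the use of
$\rho$ to construct the matrices.

Section 2 states the classical theorem, which is the only result we
import beyond basic spectral theory. Section 3 contains the new argument.
The two main theorems are proved in Section 4, and Section 5 specializes
them to positive operators.

\section{The Finite-Dimensional Horn Inequalities}

Fix $m\ge2$ and write $[N]=\{1,\dots,N\}$. For a set
$I=\{I(1)<\cdots<I(r)\}\subset[N]$, put
\[
\pi(I)=(I(r)-r,\dots,I(1)-1),\qquad I_\sym=\{N+1-i:i\in I\}.
\]
For $0\le r\le N$, Horn's set $T_r^N(m+1)$ consists of the tuples
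$(I,J^{(1)},\dots,J^{(m)})$ of $r$-element subsets of $[N]$ such that the
entries of $\pi(I)$ have the same sum as the entries of all the
$\pi(J^{(k)})$, and
\[
\sum_{\ell=1}^s\bigl(I(F(\ell))-\ell\bigr)\ge
\sum_{k=1}^m\sum_{\ell=1}^s\bigl(J^{(k)}(G^{(k)}(\ell))-\ell\bigr)
\]
whenever $s<r$ and $(F,G^{(1)},\dots,G^{(m)})\in T_s^r(m+1)$.

We work in the symmetric form of the problem. A \emph{Horn tuple} of size
$r$ in $[N]$ is a tuple
\[
\cI=(I_0,\dots,I_m)=(I_\sym,J^{(1)},\dots,J^{(m)}),\qquad
(I,J^{(1)},\dots,J^{(m)})\in T_r^N(m+1).
\]
It is \emph{proper} if $0<r<N$. We identify $\cI$ with the subset
$\{(k,i):i\in I_k\}$ of $\Omega=\{0,\dots,m\}\times[N]$. Thus
$\varnothing$ and $\Omega$ are the two improper Horn tuples.

An \emph{array} is a real function $x=(x_{k,i})$ on $\Omega$. For
$S\subset\Omega$, we write $x(S)$ for the sum of $x$ over $S$. An array
is \emph{decreasing} if $x_{k,1}\ge\cdots\ge x_{k,N}$ for every $k$. The
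\emph{eigenvalue array} of Hermitian $N\times N$ matrices $X_0,\dots,X_m$
is the decreasing array whose $k$th row lists the eigenvalues of $X_k$.
It is called \emph{realizable} if the matrices can be chosen with sum
zero.

The following is the classical theorem \cite{kly,KT}. See
\cite[Theorems 1, 2, 11 and 12]{Ful-BAMS} for $m=2$, and
\cite[Section 10, Theorem 17]{Ful-BAMS} for general $m$.

\begin{thm}\label{thm:classical}
\leavevmode
\begin{enumerate}
\item A decreasing array $x$ is realizable if and only if $x(\Omega)=0$
and $x(\cI)\ge0$ for every proper Horn tuple $\cI$.
\item For $r$-element sets $I_0,\dots,I_m\subset[N]$, $r\ge1$, the
following are equivalent:
\begin{enumerate}
\item $(I_0,\dots,I_m)$ is a Horn tuple;
\item $\pi(I_0),\dots,\pi(I_m)$ are the eigenvalue lists of Hermitian
$r\times r$ matrices whose sum is $N-r$ times the identity;
\item the product of the Schubert classes $\sigma_{\pi(I_k)}$ in the
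Grassmannian of $r$-planes in $\mathbb{C}^N$ is a nonzero multiple of the
class of a point.
\end{enumerate}
\end{enumerate}
\end{thm}

Taking traces in (2b) shows that a Horn tuple of size $r$ satisfies
\begin{equation}\label{eq:degree}
\sum_{k=0}^m\sum_{\ell=1}^r\bigl(I_k(\ell)-\ell\bigr)=r(N-r).
\end{equation}
Condition (2c) is quoted only for the symmetry in part (1) of the next
lemma. Part (2) is \cite[Lemma 2.4]{BLT}.

\begin{lem}\label{lem:tuples}
Let $\cI$ be a Horn tuple of size $r$ in $[N]$.
\begin{enumerate}
\item The sets $([N]\setminus I_k)_\sym$ form a Horn tuple $\cI^*$.
\item Let $M,q_0,\dots,q_m$ be nonnegative integers with
$q_0+\cdots+q_m=r$. Adding $M$ to the last $q_k$ elements of each $I_k$
produces a Horn tuple in $[N+M]$.
\item If $N\ge(m+1)n^2$, then at most $r$ pairs $(k,i)\in\cI$ have
$i>N-n$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The partition $\pi(([N]\setminus I_k)_\sym)$ is the conjugate of
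$\pi(I_k)$. The standard isomorphism between the Grassmannians of
$r$-planes and of $(N-r)$-planes conjugates the partitions indexing the
Schubert classes, so (2c) is preserved.

(2) By Theorem \ref{thm:classical}(1), a sum of realizable arrays is
realizable. The same then holds for arrays of matrices with scalar sum,
and the scalars add. Choose projections on $\mathbb{C}^r$ of ranks
$q_0,\dots,q_m$ whose sum is the identity. Add $M$ times their eigenvalue
array to the array with rows $\pi(I_k)$, and apply (2b).

(3) Suppose there are $r+1$ such pairs, so that $r+1\le(m+1)n$. Each
contributes at least $N-n+1-r$ to \eqref{eq:degree}, where all terms are
nonnegative. Hence $(r+1)(N-n+1-r)\le r(N-r)$. This says that
$N<(r+1)n$, and so $N<(m+1)n^2$.
\end{proof}

\section{Interpolation for Matrices}

Let $\rho$ be the array $\rho_{k,i}=(N+1)/2-i$. Then $\rho(\Omega)=0$,
and \eqref{eq:degree} gives
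\begin{equation}\label{eq:rho}
\rho(\cI)=(m+1)\frac{r(N-r)}2-r(N-r)=\frac{m-1}2\,r(N-r)
\end{equation}
for every Horn tuple of size $r$. Theorem \ref{thm:classical}(1) now
reads as follows.

\begin{lem}\label{lem:rho}
Let $z$ be a decreasing array with $z(\Omega)=0$, and let $t\ge0$. Then
$z+t\rho$ is realizable if and only if
\begin{equation}\label{eq:slack}
z(\cI)+t\,\frac{m-1}2\,r(N-r)\ge0
\end{equation}
for every Horn tuple $\cI$ of size $r$, $0<r<N$.\qed
\end{lem}

Call a pair $(a,b)$ of decreasing arrays \emph{admissible} if $a\le b$
entrywise and
\[
b(\cI)\ge0,\qquad a(\Omega\setminus\cI)\le0
\]
for every Horn tuple $\cI$, proper or not. For such a pair, let $D$ be
the compact set of decreasing arrays $z$ with $a\le z\le b$ and
$z(\Omega)=0$. Since $a(\Omega)\le0\le b(\Omega)$, the segment from $a$
to $b$ meets $D$.

\begin{prop}\label{prop:approx}
If $(a,b)$ is admissible and no entry of $b-a$ exceeds $\varepsilon$,
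then there are Hermitian matrices $X_0,\dots,X_m$ with eigenvalue array
in $D$ and $\|X_0+\cdots+X_m\|\le6(m+1)\varepsilon$.
\end{prop}

\begin{proof}
Take any $z\in D$, and let $\cI$ be a Horn tuple of size $r$. Compare
$z(\cI)$ with $b(\cI)$, and compare $z(\Omega\setminus\cI)=-z(\cI)$ with
$a(\Omega\setminus\cI)$. We obtain
\[
z(\cI)\ge-(m+1)\varepsilon\min\{r,N-r\}
\ge-\frac{2(m+1)\varepsilon}{N}\,r(N-r).
\]
As $m+1\le3(m-1)$, condition \eqref{eq:slack} holds with
$t=12\varepsilon/N$. Realize $z+t\rho$ by matrices with sum zero, and
change their eigenvalues back to $z$ while keeping the eigenvectors. Each
matrix moves by at most $tN/2=6\varepsilon$ in norm.
\end{proof}

This proposition is enough for Theorem \ref{thm:horn}. For Theorem
\ref{thm:main} we show that, with a good choice of $z$, one can take
$t=0$. Call a Horn tuple $\cI$ \emph{tight} for a realizable array $y$ if
$y(\cI)=0$.

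\begin{lem}\label{lem:tight}
Let $y$ be a realizable array with $y_{k,i}-y_{k,i+1}\ge t>0$ for all $k$
and all $i<N$.
\begin{enumerate}
\item Of any two tight tuples, one contains the other.
\item If $y_{k,i}-y_{k,i+1}=t$, then a tight tuple containing $(k,i+1)$
also contains $(k,i)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Y_0,\dots,Y_m$ realize $y$, let $\cI$ be tight, and let $P_k$ be the
spectral projection of $Y_k$ for the eigenvalues with indices in $I_k$.
For $k\ge1$ and Hermitian $E$, replace $Y_0,Y_k$ by $Y_0+sE,Y_k-sE$. The
sum of the matrices is still zero, so the sum of the eigenvalues over
$\cI$ has a minimum at $s=0$. The eigenvalues are simple, so the
derivative of this sum at $s=0$ is $\tr((P_0-P_k)E)$. As $E$ is
arbitrary, all the $P_k$ equal one projection $P$. This step uses only
the simplicity of the eigenvalues.

(1) Let $Q$ be the projection of a second tight tuple $\cJ$; it commutes
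with $P$. If neither tuple contains the other, there are unit vectors $u$
in the range of $P(1-Q)$ and $v$ in the range of $Q(1-P)$. The matrix
$E=uv^*+vu^*$ commutes with $P+Q$ but not with $P$. Put
\[
Y_0^s=Y_0+sE,\qquad Y_1^s=Y_1-sE,\qquad Y_k^s=Y_k\quad(k\ge2),
\]
and let $y^s$ be the eigenvalue array. For small $s$, each $Y_k^s$ has
simple eigenvalues and commutes with $P+Q$. Its $i$th eigenvector is
therefore an eigenvector of $P+Q$, with an eigenvalue in $\{0,1,2\}$
which, by continuity, does not depend on $s$. Thus
\[
y^s(\cI)+y^s(\cJ)=\sum_{k=0}^m\tr\bigl((P+Q)Y_k^s\bigr)=0.
\]
Both terms on the left are nonnegative, so $\cI$ is tight for $y^s$. Its
projection is still $P$, because $Y_2$ has not moved. Hence $P$ commutes
with $Y_0+sE$ for small $s$, and so with $E$, a contradiction.

(2) Suppose that $\cI$ has size $r$ and contains $(k,i+1)$ but not
$(k,i)$. Replace $Y_k$ by $Y_k+mtP$, and replace each of the other $m$
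matrices $Y_l$ by $Y_l-tP$. The sum is still zero. In the rows $l\ne k$
the eigenvalues stay in decreasing order, so the contribution of these
rows to the sum over $\cI$ falls by exactly $mtr$. In row $k$ no entry
rises by more than $mt$, since $P\le1$. Moreover, the entry in position
$i+1$ rises by less than $mt$. Indeed, the new eigenvalues are
$y_{k,p}+mt$ for $p\in I_k$ and $y_{k,p}$ for $p\notin I_k$. They are
smaller than $y_{k,i+1}+mt$ when $p>i+1$, and also when $p=i$, because
$m\ge2$. So at most $i$ of them reach $y_{k,i+1}+mt$. The contribution of
row $k$ thus rises by less than $mtr$, and the sum over $\cI$ becomes
negative. This contradicts Theorem \ref{thm:classical}(1).
\end{proof}

\begin{prop}\label{prop:interp}
If $(a,b)$ is admissible, there is a realizable array $z$ with
$a\le z\le b$.
\end{prop}

\begin{proof}
Any $z\in D$ satisfies the inequalities \eqref{eq:slack} for large $t$.
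By compactness, we can choose $z\in D$ and $t\ge0$ satisfying them with
$t$ minimal. Suppose that $t>0$. Then $y=z+t\rho$ satisfies the
hypothesis of Lemma \ref{lem:tight}, and some proper tuple is tight for
$y$, since otherwise $t$ could be lowered. By Lemma \ref{lem:tight}(1),
there are a smallest proper tight tuple $\cI$ and a largest one $\cJ$. By
\eqref{eq:rho},
\[
z(\cI)=-t\rho(\cI)<0\le b(\cI),\qquad
z(\Omega\setminus\cJ)=t\rho(\cJ)>0\ge a(\Omega\setminus\cJ).
\]
We can therefore choose
\begin{align*}
&(k,i)\in\cI\ \text{ with } z_{k,i}<b_{k,i}\text{ and $i$ minimal},\\
&(l,j)\notin\cJ\ \text{ with } z_{l,j}>a_{l,j}\text{ and $j$ maximal}.
\end{align*}
If $i>1$, then $z_{k,i-1}>z_{k,i}$. For otherwise
$y_{k,i-1}-y_{k,i}=t$, so $(k,i-1)\in\cI$ by Lemma \ref{lem:tight}(2),
while $z_{k,i-1}=z_{k,i}<b_{k,i}\le b_{k,i-1}$, contrary to the choice of
$i$. Likewise, if $j<N$, then $z_{l,j}>z_{l,j+1}$. For otherwise the same
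lemma gives $(l,j+1)\notin\cJ$, while $z_{l,j+1}>a_{l,j+1}$.

Now raise $z_{k,i}$ and lower $z_{l,j}$ by the same small amount. The
array stays in $D$. Every proper tight tuple contains $(k,i)$ and omits
$(l,j)$, so all the inequalities \eqref{eq:slack} are now strict. Then
$t$ can be lowered, a contradiction. Hence $t=0$, and $z$ is realizable.
\end{proof}

\section{Sums of Compact Selfadjoint Operators}

We use the notation of \cite{BLT}. Let $\cc$ be the set of real sequences
$\alpha=(\alpha_i)$, indexed by the nonzero integers, such that
\[
\alpha_1\ge\alpha_2\ge\cdots\ge0\ge\cdots\ge\alpha_{-2}\ge\alpha_{-1},
\qquad\lim_{|i|\to\infty}\alpha_i=0.
\]
Put $\overline{\alpha}_i=-\alpha_{-i}$. For a compact selfadjoint
operator $A$ on a complex Hilbert space, $\Lambda_0(A)\in\cc$ lists the
positive eigenvalues at the positive indices and the negative eigenvalues
at the negative indices. Multiplicities are counted, and a finite list is
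completed by zeros. Note that $\Lambda_0(-A)=\overline{\Lambda_0(A)}$.

The \emph{extended Horn inequalities} for
$(\alpha,\beta^{(1)},\dots,\beta^{(m)})\in\cc^{m+1}$ are
\begin{multline}\label{eq:extended}
\sum_{\ell\le r-q}\alpha_{I(\ell)}+\sum_{\ell>r-q}\alpha_{I(\ell)-N-1}\\
\le\sum_{k=1}^m\Bigl(\sum_{\ell\le r-q_k}\beta^{(k)}_{J^{(k)}(\ell)}
+\sum_{\ell>r-q_k}\beta^{(k)}_{J^{(k)}(\ell)-N-1}\Bigr).
\end{multline}
Here $r\le N$, $(I,J^{(1)},\dots,J^{(m)})\in T_r^N(m+1)$, the index
$\ell$ lies in $[r]$, and the $q_k$ are nonnegative integers with
$q=q_1+\cdots+q_m\le r$.

Set $x=(x_0,\dots,x_m)=(\overline{\alpha},\beta^{(1)},\dots,\beta^{(m)})$
and $q_0=r-q$. Then \eqref{eq:extended} becomes
\begin{equation}\label{eq:symmetric}
\sum_{k=0}^m\Bigl(\sum_{\ell\le r-q_k}x_{k,I_k(\ell)}
+\sum_{\ell>r-q_k}x_{k,I_k(\ell)-N-1}\Bigr)\ge0,
\end{equation}
where $\cI$ is a Horn tuple of size $r$ in $[N]$ and $q_0+\cdots+q_m=r$.
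Let $\mathcal{H}$ be the set of those $x\in\cc^{m+1}$ which satisfy all
these inequalities. If $x\in\mathcal{H}$ and $x\le x'\in\cc^{m+1}$, then
$x'\in\mathcal{H}$. Also, \eqref{eq:symmetric} holds for
$x\in\mathcal{H}$ whenever $q_0+\cdots+q_m\le r$, because lowering $q_k$
replaces nonpositive terms by nonnegative ones. We write
$\overline{x}=(\overline{x_0},\dots,\overline{x_m})$.

\begin{prop}\label{prop:necessary}
Let $X_0,\dots,X_m$ be compact selfadjoint operators with sum zero, and
let $x_k=\Lambda_0(X_k)$. Then $x\in\mathcal{H}$.
\end{prop}

\begin{proof}
After adding a zero direct summand of infinite dimension, we can write
$X_k=\sum_{i\ne0}x_{k,i}e_{k,i}e_{k,i}^*$ with $(e_{k,i})_{i\ne0}$
orthonormal. Given $N$, compress the operators to the span of all the
$e_{k,i}$ with $|i|\le N$, and call its dimension $N+M$. The compressions
have sum zero. The $N$ largest eigenvalues of the $k$th compression are
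$x_{k,1},\dots,x_{k,N}$, and the $N$ smallest are
$x_{k,-N},\dots,x_{k,-1}$. Their Horn inequality for the tuple in Lemma
\ref{lem:tuples}(2) is \eqref{eq:symmetric}.
\end{proof}

For the converse, let $a\le b$ in $\cc^{m+1}$. For $n\ge1$, put
$N=(m+1)n^2$ and define decreasing arrays $a^{(n)}\le b^{(n)}$ by
\[
a^{(n)}_{k,i}=\begin{cases}
a_{k,i}&\text{if }i\le n,\\ a_{k,i-N-1}&\text{if }i>n,\end{cases}
\qquad
b^{(n)}_{k,i}=\begin{cases}
b_{k,i}&\text{if }i\le N-n,\\ b_{k,i-N-1}&\text{if }i>N-n.\end{cases}
\]

\begin{lem}\label{lem:truncate}
If $b$ and $\overline{a}$ belong to $\mathcal{H}$, then
$(a^{(n)},b^{(n)})$ is admissible.
\end{lem}

\begin{proof}
Let $\cI$ be a Horn tuple of size $r$ in $[N]$, and put
$q_k=|I_k\setminus[N-n]|$. Then $b^{(n)}(\cI)$ is the left side of
\eqref{eq:symmetric} for $x=b$. It is nonnegative, because
$q_0+\cdots+q_m\le r$ by Lemma \ref{lem:tuples}(3). The same statement
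for $\overline{a}$ and $\cI^*$ reads
$-a^{(n)}(\Omega\setminus\cI)\ge0$.
\end{proof}

\begin{lem}\label{lem:limit}
Suppose that for each $n$ there are Hermitian matrices
$X_0(n),\dots,X_m(n)$ with eigenvalue array between $a^{(n)}$ and
$b^{(n)}$, and that $\|\sum_kX_k(n)\|\to0$. Then there are compact
selfadjoint operators $X_0,\dots,X_m$ with sum zero such that
$a_k\le\Lambda_0(X_k)\le b_k$ for all $k$.
\end{lem}

\begin{proof}
For $1\le i\le n$, let $x_{k,i}(n)$ be the $i$th largest eigenvalue of
$X_k(n)$, and let $x_{k,-i}(n)$ be the $i$th smallest. Then
$a_{k,i}\le x_{k,i}(n)\le b_{k,i}$ for $0<|i|\le n$. For each $k$, choose
corresponding orthonormal eigenvectors $e_{k,i}(n)$. Enumerate all pairs
$(k,i)$, once and for all, in order of increasing $|i|$. By the
Gram--Schmidt process, we can embed the space of the $n$th family of
matrices isometrically in $\ell^2$ so that, if $(k,i)$ is the $\nu$th
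pair, then $e_{k,i}(n)$ lies in the span of the first $\nu$ basis
vectors. Extend the matrices by zero.

Along a diagonal subsequence, $x_{k,i}(n)\to x_{k,i}$ and
$e_{k,i}(n)\to e_{k,i}$ in norm, for every $(k,i)$. Each system
$(e_{k,i})_{i\ne0}$ is orthonormal, $x_k\in\cc$, and
$a_k\le x_k\le b_k$. The operator $X_k=\sum_ix_{k,i}e_{k,i}e_{k,i}^*$ is
compact, and $\Lambda_0(X_k)=x_k$. For $n\ge p$,
\[
\Bigl\|X_k(n)-\sum_{0<|i|\le p}x_{k,i}(n)e_{k,i}(n)e_{k,i}(n)^*\Bigr\|
\le\max\{b_{k,p},-a_{k,-p}\},
\]
and the bound tends to zero as $p\to\infty$. Therefore $X_k(n)\to X_k$ in
norm along the subsequence, and $\sum_kX_k=0$.
\end{proof}

We can now prove the two main theorems. A sequence is \emph{between} two
others if each of its terms lies in the closed interval whose endpoints,
in either order, are the corresponding terms of those two.

\begin{thm}[{\cite[Theorem 4.4]{BLT}}]\label{thm:main}
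Let $\alpha',\alpha''$ and $\beta'^{(k)},\beta''^{(k)}$, $1\le k\le m$,
belong to $\cc$. Suppose that the tuples
\[
(\alpha',\beta'^{(1)},\dots,\beta'^{(m)})\quad\text{and}\quad
(\overline{\alpha''},\overline{\beta''^{(1)}},\dots,
\overline{\beta''^{(m)}})
\]
satisfy the extended Horn inequalities. Then there are compact
selfadjoint operators with $A=B^{(1)}+\cdots+B^{(m)}$ for which
$\Lambda_0(A)$ is between $\alpha'$ and $\alpha''$, and each
$\Lambda_0(B^{(k)})$ is between $\beta'^{(k)}$ and $\beta''^{(k)}$.
\end{thm}

\begin{proof}
Put
\[
x'=(\overline{\alpha'},\beta'^{(1)},\dots,\beta'^{(m)}),\qquad
x''=(\overline{\alpha''},\beta''^{(1)},\dots,\beta''^{(m)}),
\]
so that $x'$ and $\overline{x''}$ belong to $\mathcal{H}$. Let
$a=\min\{x',x''\}$ and $b=\max\{x',x''\}$, entrywise. Since $b\ge x'$ and
$\overline{a}\ge\overline{x''}$, both $b$ and $\overline{a}$ belong to
$\mathcal{H}$. Lemma \ref{lem:truncate} and Proposition \ref{prop:interp}
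provide the matrices required in Lemma \ref{lem:limit}. Take $A=-X_0$ and
$B^{(k)}=X_k$.
\end{proof}

We assumed $m\ge2$, but the case $m=1$ is immediate. There the
inequalities with $r=1$ give $\alpha'\le\beta'$ and $\alpha''\ge\beta''$.
One takes $A=B$ diagonal, with eigenvalue sequence
$\max\{\min\{\alpha',\alpha''\},\min\{\beta',\beta''\}\}$.

\begin{thm}[{\cite[Theorem 4.5]{BLT}}]\label{thm:horn}
For $\alpha,\beta^{(1)},\dots,\beta^{(m)}\in\cc$, the following are
equivalent.
\begin{enumerate}
\item There are compact selfadjoint operators with
$A=B^{(1)}+\cdots+B^{(m)}$, $\Lambda_0(A)=\alpha$, and
$\Lambda_0(B^{(k)})=\beta^{(k)}$ for all $k$.
\item The extended Horn inequalities hold for
$(\alpha,\beta^{(1)},\dots,\beta^{(m)})$ and for
$(\overline{\alpha},\overline{\beta^{(1)}},\dots,\overline{\beta^{(m)}})$.
\end{enumerate}
\end{thm}

\begin{proof}
Proposition \ref{prop:necessary}, applied to $-A,B^{(1)},\dots,B^{(m)}$
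and to their negatives, shows that (1) implies (2). The converse is a
case of Theorem \ref{thm:main}, but it needs neither Lemma
\ref{lem:tight} nor Proposition \ref{prop:interp}. Take
$a=b=(\overline{\alpha},\beta^{(1)},\dots,\beta^{(m)})$. The pair
$(a^{(n)},b^{(n)})$ is admissible by Lemma \ref{lem:truncate}. No entry
of $b^{(n)}-a^{(n)}$ exceeds $\max_k(b_{k,n}-b_{k,-n})$, which tends to
zero. Proposition \ref{prop:approx} and Lemma \ref{lem:limit} give (1).
\end{proof}

\section{The Case of Positive Operators}

For positive operators, Theorem \ref{thm:horn} takes the following form;
compare \cite[Theorem 6.2]{BLT}.

\begin{thm}\label{thm:positive}
Sequences $\alpha,\beta^{(1)},\dots,\beta^{(m)}$ decreasing to zero are
the eigenvalue sequences of positive compact operators
$A,B^{(1)},\dots,B^{(m)}$ with $A=\sum_kB^{(k)}$ if and only if
\[
\sum_{i\in I}\alpha_i\le\sum_{k=1}^m\sum_{j\in J^{(k)}}\beta_j^{(k)}
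\quad\text{and}\quad
\sum_{i\in I_q^c}\alpha_i\ge
\sum_{k=1}^m\sum_{j\in(J^{(k)})^c_{q_k}}\beta_j^{(k)}
\]
for all $r\le N$, all $(I,J^{(1)},\dots,J^{(m)})\in T_r^N(m+1)$ and all
$q_1,\dots,q_m\ge0$, where $q=q_1+\cdots+q_m$.
\end{thm}

\begin{proof}
Extend the sequences by zero at the negative indices. We identify the two
families above with the two families in Theorem \ref{thm:horn}(2).

The first family is the case $q=0$ of \eqref{eq:extended}. It implies the
other cases: apply it to the tuples of Lemma \ref{lem:tuples}(2) and let
$M\to\infty$.

For the barred sequences, \eqref{eq:extended} says that the sum of
$\alpha$ over the first $q$ elements of $I_\sym$ is at least the sum,
over $k$, of the sums of $\beta^{(k)}$ over the first $q_k$ elements of
$J^{(k)}_\sym$. By Lemma \ref{lem:tuples}(1), the complements in $[N]$ of
$I_\sym,J^{(1)}_\sym,\dots,J^{(m)}_\sym$ range exactly over
$T_{r'}^N(m+1)$, where $r'=N-r$. We thus obtain the second family for
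these tuples, subject to $q\le N-r'$. This restriction is harmless,
because $T_{r'}^N(m+1)\subset T_{r'}^{N+1}(m+1)$.
\end{proof}

Theorem \ref{thm:intro} is the case $m=2$, except that it omits the
inequalities with $p=0$ or $q=0$. These follow from the others. The
triple $I=J=[r+1]\setminus\{i\}$, $K=[r]$, with $p=q=1$, gives
$\alpha_i+\alpha_{r+2}\ge\beta_i+\gamma_{r+1}$. Letting $r\to\infty$
gives $\alpha\ge\beta$, and by symmetry $\alpha\ge\gamma$. This suffices,
since in any triple of $T_r^N$ we have
$I(\ell)\ge\max\{J(\ell),K(\ell)\}$, by Theorem \ref{thm:classical}(2b)
and the monotonicity of eigenvalues.

\end{document}
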